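\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{A counterexample to a path variant of the\\ Brown--Erd\H{o}s--S\'os conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An alternating path in a linear $3$-graph is a path whose edges lie alternately in the links of two fixed vertices. Such a path of length $k$ gives $k$ edges on $k+3$ vertices, and is the analogue of an arithmetic progression in a Latin square. For $k\leq 5$ the Brown--Erd\H{o}s--S\'os conjecture amounts to the statement that every linear $3$-graph with $\Omega(n^2)$ edges contains such a path or an alternating cycle. In groups this statement holds for every $k$, and contains Szemer\'edi's theorem. We prove that it is false in general: there are linear $3$-graphs with $\Omega(n^2)$ edges, no alternating cycle, and no alternating path longer than an absolute constant. We also prove that $K_{n,n}$ has a proper edge-colouring with $O(n)$ colours in which every two-coloured component is a path of bounded length. Thus a conjecture of Elekes on two-coloured paths fails even for acyclic colourings.
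\end{abstract}

\section{Introduction}\label{sec:intro}

Roth's theorem on three-term arithmetic progressions has an explanation which makes no mention of addition. Ruzsa and Szemer\'edi \cite{RSz} deduced it from their $(6,3)$-theorem, which applies to dense subsets of an arbitrary Latin square. In this paper we show that the corresponding extension of Szemer\'edi's theorem \cite{Sz} on long progressions is false.

A $3$-uniform hypergraph ($3$-graph for short) is \emph{linear} if no two edges share two vertices. A \emph{$(v,k)$-configuration} is a set of $k$ edges whose union has at most $v$ vertices. The Brown--Erd\H{o}s--S\'os conjecture \cite{BES} (BESC for short) asserts that for all $k\geq 3$ and $\delta>0$, a large linear $3$-graph with $n$ vertices and $\delta n^2$ edges must contain a $(k+3,k)$-configuration. The case $k=3$ is the $(6,3)$-theorem, and all other cases are open. Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} found $k$ edges on $k+O(\log k/\log\log k)$ vertices. Shapira and Tyomkyn \cite{ST} proved a Ramsey variant in large uniformity, and Keevash and Long \cite{KL} proved its density version. Santos and Tyomkyn \cite{SaT} and Gishboliner and Solymosi \cite{GS} proved the conjecture above explicit density thresholds. In the other direction, constructions with $n^{2-o(1)}$ edges are known for $k\leq 11$; see Kong, Shangguan and Wang \cite{KSW}.

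One $(k+3,k)$-configuration plays the role of a progression. For distinct vertices $z,w$ of a $3$-graph, a \emph{$(z,w)$-walk} of length $k$, or an \emph{alternating walk}, is a sequence $u_0,\dots,u_k$ such that $u_{i-1}u_iz$ is an edge for odd $i$ and $u_{i-1}u_iw$ is an edge for even $i$. In a linear $3$-graph such a walk is either a path, which is a $(k+3,k)$-configuration, or it runs around a cycle. This suggests the following path variant of the BESC.

\begin{problem}\label{p:path}
Is it true that for all $k$ and $\delta>0$, every linear $3$-graph with $n\geq n_0(k,\delta)$ vertices and at least $\delta n^2$ edges contains an alternating walk of length $k$?
\end{problem}

For $k=3,4,5$ this is equivalent to the BESC. Indeed, both reduce to tripartite $3$-graphs, where a short case check finds an alternating walk of length $k$ in every linear $(k+3,k)$-configuration. A positive answer for all $k$ would imply Szemer\'edi's theorem, by considering the triples $(a,b,a+b)$ with $a-b$ in a given dense set. The answer is positive for dense subsets of group multiplication tables. This follows from the proofs of the BESC in groups by Nenadov, Sudakov and Tyomkyn \cite{NST} and by Long \cite{Long}, which use the multidimensional Szemer\'edi and density Hales--Jewett theorems; the case $k=4$ is due to Solymosi \cite{Sol}. The progression-free sets of Behrend \cite{Beh} and Rankin \cite{Ran} give examples with $n^2\exp(-(\log n)^{\eps})$ edges and no alternating walk of length $k(\eps)$, but no example inside a group can have positive density.

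Our main result answers Problem~\ref{p:path} in the negative.

\begin{theorem}\label{thm:triples}
There are absolute constants $k$ and $\delta>0$ such that for every large $n$ there is a linear $3$-graph with $n$ vertices, at least $\delta n^2$ edges, and no alternating walk of length $k$.
\end{theorem}

A closely related question has been asked about edge-colourings. Elekes conjectured (see \cite[Conjecture 2]{Ros}) that for all $c$ and $k$ and large $n$, every proper edge-colouring of $K_{n,n}$ with $cn$ colours has a two-coloured path of length $k$. Rosta \cite{Ros} showed that this is false as stated, and discussed a modified version and its relation to Szemer\'edi's theorem. For example, in the addition table of $\Z_2^m$ every two-coloured component is a $4$-cycle. This example says nothing about \emph{acyclic} colourings, which have no two-coloured cycle. Restricted to these, the conjecture would still imply Szemer\'edi's theorem, since the colouring of $S\times S$ by $x+y$ is acyclic for every $S\subseteq\Z$. Our second theorem shows that it fails for them too.

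\begin{theorem}\label{thm:colouring}
There are absolute constants $k$ and $C$ such that for every $n$ the edges of $K_{n,n}$ can be properly coloured with at most $Cn$ colours so that every component of the union of two colour classes is a path with fewer than $k$ edges.
\end{theorem}

Theorem~\ref{thm:triples} does not disprove the BESC, because for large $k$ there are many other $(k+3,k)$-configurations. It shows that a proof of the conjecture cannot always produce the one that corresponds to a progression. Our argument gives $k=2^{3002}$ in both theorems, a value which we have not optimised. The value $k=5$ in Theorem~\ref{thm:triples} would disprove the BESC. The value $k=4$ in Theorem~\ref{thm:colouring} would answer the bipartite form of the question of Dvo\v{r}\'ak, Mohar and \v{S}\'amal \cite{DMS} whether complete graphs have linear star chromatic index. Our method does not reach these values.

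\subsection{Proof and paper overview}

We start from a small tripartite $3$-graph $\F$ which is far from linear: its codegrees are exponential in a parameter $m$. We replace every vertex by a copy of $\Z_p$, and every edge $e$ by some of the solutions of $\xi_1+\xi_2+\xi_3=h(e)$, for a suitable function $h$. By Szemer\'edi's theorem we can keep only a sparse set of solutions above each edge, but the large codegrees make up for this loss. An alternating walk in the result projects to a walk in the links of two vertices of $\F$, which may coincide. The proof has one idea for each of the two cases.

If the two vertices are distinct, we use $h$. A bounded amount of information about each new edge forces $h$ to be nearly constant along the walk, when tested against a few characters of $\Z_p$. We construct $\F$ and $h$ so that this happens only if the projected walk stands still. If the two vertices coincide, the walk carries two arithmetic progressions in $\Z_p$. We attach random states to pairs of vertices of $\F$, and design compatibility rules which force one of these progressions to be monochromatic in a progression-free colouring of $\Z_p$.

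The two ideas make opposing demands. The first needs $\log p$ to be a large power of $m$. The second, for a colouring with $K$ colours, uses up a factor $\exp(O((\log K)^6))$ of the codegree. Rankin's theorem gives $\log K\leq(\log p)^{\eps}$ for long progressions, and this lets us meet both demands.

Section~\ref{sec:prelim} collects known tools. In Section~\ref{sec:main} we construct $\F$ and $h$, and deduce both theorems from Lemma~\ref{lem:lift}. That lemma is proved in Section~\ref{sec:lift}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $|x|$ for the Euclidean length of a vector, and $\|x\|$ for the distance from a real number $x$ to the nearest integer. For $\xi\in\Z_p$ the number $\xi/p$ is understood modulo $1$. The \emph{codegree} of a pair of vertices is the number of edges containing it, and two vertices are \emph{neighbours} if their codegree is positive. A set $R\subseteq Y\times Y$ is a \emph{matching} if each coordinate of an element of $R$ determines the other.

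The edges of a $(z,w)$-walk are called its \emph{$z$-edges} and \emph{$w$-edges}. The walk \emph{backtracks} if $u_i=u_{i+2}$ for some $i$. This cannot happen in a linear $3$-graph. In a tripartite $3$-graph, an inner vertex of a $(z,w)$-walk lies outside the classes of $z$ and $w$. Hence, if the walk has length at least $3$, then $z$ and $w$ belong to the same class.

Throughout, $m$ is a sufficiently large integer. A prime $p$ is \emph{admissible} if
$$m^{250}\leq\log p\leq (m+1)^{300}.$$

\subsection{Progression-free colourings}

Rankin \cite{Ran} proved that for every $r\geq 1$ there is a subset of $[n]$ of size $n\exp(-O_r((\log n)^{1/(r+1)}))$ with no non-trivial arithmetic progression of $2^r+1$ terms. Fix $g=2^{3000}+1$.

\begin{lemma}\label{lem:rankin}
Let $p$ be a large prime and $K=\lfloor\exp((\log p)^{1/3000})\rfloor$. There is a colouring $\chi:\Z_p\to[K]$ with no monochromatic $g$-term progression of non-zero difference.
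\end{lemma}

\begin{proof}
Take Rankin's set $S\subseteq[(p-1)/2]$ for $r=3000$. A progression modulo $p$ inside this interval is a progression of integers. With positive probability $\lceil 2(p/|S|)\log p\rceil\leq K$ random translates of $S$ cover $\Z_p$. Colour each element by the first translate containing it.
\end{proof}

\subsection{Matrices of small norm}

For finite sets $X,X'$ and $F:X\times X'\to\R$, let $\nu(F)$ be the least value of $\max_x|P(x)|\cdot\max_y|P'(y)|$ over all representations $F(x,y)=\langle P(x),P'(y)\rangle$ in a Euclidean space. This is the factorisation norm, often denoted $\gamma_2$. The following facts are standard.

\begin{proposition}\label{prop:norm}
We have $\nu(F+F')\leq\nu(F)+\nu(F')$ and, for the pointwise product, $\nu(FF')\leq\nu(F)\nu(F')$. If $F$ depends on only one of its two arguments, then $\nu(F)\leq\max|F|$. If $F$ is the indicator of an equation $\pi(x)=\pi'(y)$, or if $F(x,y)=\exp(-|\pi(x)-\pi'(y)|^2)$ for vector-valued $\pi,\pi'$, then $\nu(F)\leq1$.
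\end{proposition}

\begin{proof}
For sums, rescale each representation so that its two maxima agree and take the direct sum. For products take the tensor product. Functions of one argument have one-dimensional representations. The last two functions are restrictions of positive semidefinite kernels with unit diagonal.
\end{proof}

By random projection, a matrix of small norm is close to a matrix of small rank; see for example \cite{ALSV}. We need a version in which the approximation has rank one over $\Z_p$.

\begin{lemma}\label{lem:encode}
Let $M$ be a large integer, and suppose that $F:X\times X'\to\R$ satisfies $\nu(F)\leq M$ and $|X|,|X'|\leq e^M$. For every $p\geq\exp(M^7)$ there are maps $h:X\to\Z_p$ and $v:X'\to\Z_p$ such that $\|h(x)v(y)/p-F(x,y)\|\leq 1/M$ for all $x,y$.
\end{lemma}

\begin{proof}
By the Johnson--Lindenstrauss lemma \cite{JL}, any $n$ vectors can be mapped to dimension $O(\eps^{-2}\log n)$ so that each inner product $\langle x,y\rangle$ among them changes by at most $\eps|x||y|$. Apply this with $\eps=1/(2M^2)$ to a representation of $F$ by vectors of length at most $\sqrt M$. We obtain $P(x),P'(y)\in\R^s$ with $s\leq M^6$, of $\ell_1$-norm at most $M^4$, such that $|\langle P(x),P'(y)\rangle-F(x,y)|\leq1/(2M)$.

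Let $U(y)\in\Z^s$ be obtained by rounding down the coordinates of $M^6P'(y)$. Its $\ell_1$-norm is at most $M^{11}$, and $\langle M^{-6}P(x),U(y)\rangle$ is within $M^{-2}$ of $\langle P(x),P'(y)\rangle$. Put $R=M^{14}$. Let $\theta(x)\in[0,1)$ have the base-$R$ digits $\lfloor R\{M^{-6}P_i(x)\}\rfloor$, $i\in[s]$, where braces denote the fractional part. Set
$$h(x)=\lfloor p\theta(x)\rfloor,\qquad v(y)=\sum_{i=1}^sU_i(y)R^{i-1}.$$
Since $p\geq R^s$, we have $\|R^{i-1}h(x)/p-M^{-6}P_i(x)\|\leq2/R$ for each $i$. Multiply by the integers $U_i(y)$ and add. The total error is at most $2M^{-3}+M^{-2}+1/(2M)\leq1/M$.
\end{proof}

\section{Protected vertex classes}\label{sec:main}

\subsection{Main proof of Theorems~\ref{thm:triples} and~\ref{thm:colouring}}

The next definition states what we need from $\F$ and $h$.

\begin{definition}\label{def:protected}
Let $\F$ be a tripartite $3$-graph with classes $A,B,Z$. A function $h:E(\F)\to\Z_p$ \emph{protects} the class $Z$ if the following hold for every $z\in Z$.
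\begin{enumerate}
\item[(P1)] There is a function $h_z:A\cup B\to\Z_p$ such that $h(abz)=h_z(a)+h_z(b)$ for every edge $abz$.
\item[(P2)] There is a list $V(z)$ of at most $108$ elements of $\Z_p$ with the following property. Let $w\in Z\setminus\{z\}$ and let $u_0,\dots,u_5$ be a $(w,z)$-walk. If $\|(h(e)-h(e'))v/p\|\leq10^{-3}$ for all $v\in V(z)$ and all $w$-edges $e,e'$ of the walk, then $u_1=u_3$ and $u_2=u_4$.
\end{enumerate}
\end{definition}

The next two lemmas supply the $3$-graphs for Theorems~\ref{thm:colouring} and~\ref{thm:triples}, respectively. They are proved in the next subsection.

\begin{lemma}\label{lem:one}
There is a tripartite $3$-graph $\F$ whose classes satisfy $|Z|/2\leq|A|=|B|\leq|Z|\leq\exp(m^4)$, in which all codegrees are at most $2^m$ and every pair in $A\times B$ has codegree exactly $2^m$, such that for every admissible $p$ some $h:E(\F)\to\Z_p$ protects $Z$.
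\end{lemma}

\begin{lemma}\label{lem:three}
For some $s\leq\exp(m^5)$ and $\Delta\geq2^{m/4}$ there is a tripartite $3$-graph $\F$ with classes of size $s$, codegrees at most $\Delta$ and at least $\Delta s^2/20$ edges, such that for every admissible $p$ some $h:E(\F)\to\Z_p$ protects all three classes.
\end{lemma}

The following lemma, proved in Section~\ref{sec:lift}, turns them into the required examples.

\begin{lemma}\label{lem:lift}
Let $k=2g+9$. There is an absolute constant $C$ such that the following holds. Let $\F$ be a tripartite $3$-graph with classes $A,B,Z$, at most $\exp(m^6)$ vertices and codegrees at most $\Delta$, where $\Delta\geq2^{m/4}$. Let $p$ be admissible and let $h:E(\F)\to\Z_p$.
\begin{enumerate}
\item[(a)] If $h$ protects all three classes, then there is a linear $3$-graph on $V(\F)\times\Z_p$ with at least $e(\F)p^2/(C\Delta)$ edges and no alternating walk of length $k$.
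\item[(b)] If $h$ protects $Z$ and every pair in $A\times B$ has codegree $\Delta$, then the complete bipartite graph between $A\times\Z_p$ and $B\times\Z_p$ has a proper edge-colouring with at most $C|Z|p$ colours in which no walk of length $k$ alternates between two distinct colours.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:triples} and~\ref{thm:colouring}]
Let $n$ be large and put $m=\lfloor(\log n)^{1/300}\rfloor$. For Theorem~\ref{thm:triples}, take $\F$ from Lemma~\ref{lem:three} and a prime $p$ between $n/(6s)$ and $n/(3s)$. This prime is admissible. Lemma~\ref{lem:lift}(a) gives a linear $3$-graph with at most $n$ vertices, at least $s^2p^2/(20C)\geq n^2/(720C)$ edges and no alternating walk of length $k$. Add isolated vertices if necessary.

For Theorem~\ref{thm:colouring}, take $\F$ from Lemma~\ref{lem:one} and a prime $p$ between $n/|A|$ and $2n/|A|$, which is again admissible. Lemma~\ref{lem:lift}(b) colours a graph containing $K_{n,n}$ with at most $4Cn$ colours. A two-coloured cycle would give arbitrarily long alternating walks, so every two-coloured component is a path with fewer than $k$ edges. For bounded $n$, give all edges distinct colours and enlarge the constant.
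\end{proof}

\subsection{Proofs of the technical lemmas}

Both constructions use triples satisfying $a+b+z\in N$, for a large subset $N$ of an abelian group. Two steps of a $(z,w)$-walk then move a vertex by an element of $\pm(z-w)+N-N$. The next lemma allows us to detect every non-zero move of this kind.

\begin{lemma}\label{lem:detect}
There are an abelian group $\Gamma$ with $|\Gamma|\leq\exp(m^4)$ and sets $\Gamma_0,N\subseteq\Gamma$ with $|\Gamma_0|\geq0.99|\Gamma|$ and $|N|=2^m$ such that for every admissible $p$ there are maps $h_1,\dots,h_{18}:\Gamma^2\to\Z_p$ and lists $V(z)$, $z\in\Gamma$, of $36$ elements of $\Z_p$ with the following property. Suppose that $I\subseteq[18]$ and
$$\Big\|\frac vp\sum_{i\in I}\big(h_i(a'_i,w'_i)-h_i(a_i,w_i)\big)\Big\|\leq10^{-3}\qquad\text{for all }v\in V(z).$$
Then $a_i=a_i'$ for every $i\in I$ which satisfies
$$w_i=w_i'\neq z,\qquad a_i,a_i'\in\Gamma_0,\qquad a_i'-a_i\in\pm(z-w_i)+N-N.$$
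\end{lemma}

\begin{proof}
Let $d=m^3$ and $\ell=4d$, and let $Q$ be a prime between $d^3$ and $2d^3$.

\medskip\noindent\textbf{Step 1: the group.}
Let $x,y\in\{0,1\}^d$ have exactly $m$ ones each. Call a non-zero $t\in\Z^d$ \emph{close} to $(x,y)$ if
\begin{equation}\label{eq:close}
\langle t,t+x-y\rangle\leq|t|^2/10.
\end{equation}
Coordinate $j$ contributes $0$ to the left side if $t_j\in\{0,y_j-x_j\}$, and at least $t_j^2/2$ otherwise. Thus the coordinates of the second kind contribute at most $|t|^2/5$ to $|t|^2$. Those of the first kind contribute at most $2m$, so $|t|^2\leq5m/2$ and the coordinates of the second kind have $\ell_1$-norm at most $m/2$. Consequently, at most $W=4^m(2d+1)^{m/2}$ vectors are close to $(x,y)$, and each of them has a coordinate with $t_j=y_j-x_j\neq0$.

Suppose that $t$ is close to $(x,y)$, and that $\sum_jt_j\equiv0$ and $t\not\equiv y-x$ modulo $Q$. Then $x,y,t$ are linearly independent modulo $Q$. Indeed, $x$ and $y$ are distinct $0/1$ vectors of the same weight. If $t\equiv cy+c'x$, then summing coordinates gives $c'=-c$, and the coordinate just mentioned gives $c=1$.

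Let $r$ be least with $Q^r\geq2^{m+2}W$. Since $2^{m+1}Q^r\leq2^{O(m)}m^{3m/2}\leq m^{2m}\leq\binom dm$, we can fix a family of $2^{m+1}Q^r$ vectors in $\{0,1\}^d$ with $m$ ones each. Let $\varphi:\Z_Q^d\to\Z_Q^r$ be a uniformly random linear map. The expected number of members of the family in its kernel is $2^{m+1}$. The expected number of triples $(x,y,t)$ as in the previous paragraph, with $x,y$ in the family and all three vectors in the kernel, is at most $2^{2m+2}W/Q^r\leq2^m$. Choose $\varphi$ for which the first number exceeds the second by at least $2^m$, and delete $x$ for every such triple. Put
$$\Gamma=\Big\{t\in\Z_Q^d:\ \sum_jt_j=0,\ \varphi(t)=0\Big\}.$$
We have obtained a set $N'$ of $2^m$ vectors, contained in one coset of $\Gamma$, such that
\begin{equation}\label{eq:rigid}
\text{if $x,y\in N'$, $t$ is close to $(x,y)$ and $t\bmod Q\in\Gamma$, then $t\equiv y-x\pmod Q$.}
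\end{equation}
Let $N\subseteq\Gamma$ be a translate of $N'$, so that $N-N=N'-N'$.

For $a\in\Gamma$ let $\hat a\in\Z^d$ be its representative with entries in $(-Q/2,Q/2)$. Let $\Gamma_0$ consist of those $a$ with $|\hat a_j|<Q/2-\ell$ for all $j$. Each coordinate of a uniformly random element of $\Gamma$ is either uniform or identically zero. Hence $|\Gamma_0|/|\Gamma|\geq1-d(2\ell+1)/Q\geq0.99$. Also $|\Gamma|\leq Q^d\leq\exp(m^4)$.

\medskip\noindent\textbf{Step 2: two functions of small norm.}
For $\theta,\zeta\in\Z_Q$ let $[\zeta]_\theta\in\{0,\dots,Q-1\}$ represent $\zeta+\theta$, and call $\lfloor[\zeta]_\theta/\ell\rfloor$ the \emph{$\theta$-cell} of $\zeta$. For each $w\in\Gamma$ choose $\theta=\theta(w)$ such that, for every $j$, the elements $w_j-1,w_j,w_j+1$ have the same $\theta$-cell. This is possible because each $j$ excludes at most $2\lceil Q/\ell\rceil<Q/d$ values.

For $\zeta\in\Z_Q\setminus\{-1,0,1\}$, consider the graph on $\Z_Q$ which joins each $u$ to $u+\zeta-1$, $u+\zeta$ and $u+\zeta+1$. It has no loops and maximum degree at most $6$. Fix a proper colouring $c_\zeta$ of it with colours $0,\dots,6$.

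Let $a,w,z\in\Gamma$ and $\theta=\theta(w)$. If $z_j$ and $w_j$ have different $\theta$-cells for some $j$, take the least such $j$ and put $f_1(a,w;z)=c_{z_j-w_j}(a_j)/7$. Otherwise put $f_1(a,w;z)=0$. Next, define $t\in\Z^d$ by $t_j=[z_j]_\theta-[w_j]_\theta$, and put
$$f_2(a,w;z)=\frac{\kappa(t)}{20}\langle\hat a,t\rangle,\qquad\text{where}\quad\kappa(t)=\sum_{i\geq0}2^{-i}\exp(-2^{-i}|t|^2).$$
For $t\neq0$ the number $|t|^2\kappa(t)$ is the sum of $ue^{-u}$ over $u=2^{-i}|t|^2$. One of these $u$ lies in $[1,2)$. The terms with $u<1$ add up to less than $2$, and the others to less than $1$. Thus
\begin{equation}\label{eq:kappa}
1/4\leq|t|^2\kappa(t)\leq3.
\end{equation}

Regard $f_1$ and $f_2$ as matrices with rows $(a,w)$ and columns $z$, and apply Proposition~\ref{prop:norm}. Split $f_1$ according to the values of $\theta(w)$, $j$ and $z_j$. Each of the $dQ^2$ terms is a product of a function of $(a,w)$ bounded by $1$, an indicator depending only on $z$, and the indicator that the first $j-1$ coordinates of $w$ and $z$ have the same cells. So $\nu(f_1)\leq dQ^2$. For fixed $\theta$ we have $\nu(\kappa(t))\leq2$ and $\nu(\langle\hat a,t\rangle)\leq dQ^2$. Splitting according to $\theta(w)$ gives $\nu(f_2)\leq dQ^3$.

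We claim that if $z\neq w$, $a,a'\in\Gamma_0$ and $a'-a\in\pm(z-w)+N-N$, then
\begin{equation}\label{eq:detect}
\|f_s(a',w;z)-f_s(a,w;z)\|\leq1/800\ \text{ for }s=1,2\quad\text{implies}\quad a=a'.
\end{equation}
After possibly exchanging $a$ and $a'$, write $a'-a=z-w+x-y$ with $x,y\in N'$. If some $z_j$ and $w_j$ have different $\theta(w)$-cells, then for the least such $j$ the elements $a_j$ and $a'_j$ are adjacent in the graph coloured by $c_{z_j-w_j}$. The two values of $f_1$ then differ by at least $1/7$ modulo $1$, which is excluded. So $|t_j|<\ell$ for all $j$, and $t\neq0$. As $a\in\Gamma_0$, the equality $\hat a'-\hat a=t+x-y$ holds over the integers, and
$$f_2(a',w;z)-f_2(a,w;z)=\frac{\kappa(t)}{20}\langle t,t+x-y\rangle.$$
Since $|\langle t,x-y\rangle|\leq\sum_j|t_j|\leq|t|^2$, this number lies in $[0,3/10]$ by~\eqref{eq:kappa}. By assumption it is therefore at most $1/800$, and~\eqref{eq:kappa} gives~\eqref{eq:close}. Now~\eqref{eq:rigid} gives $z-w=y-x$, so $a=a'$.

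\medskip\noindent\textbf{Step 3: passing to $\Z_p$.}
Define a matrix $F$ with rows $(i,a,w)\in[18]\times\Gamma^2$ and columns $(i',s,z)\in[18]\times[2]\times\Gamma$, whose entry is $f_s(a,w;z)$ if $i=i'$ and $0$ otherwise. Then $\nu(F)\leq\nu(f_1)+\nu(f_2)\leq m^{31}$. As $\log p\geq m^{250}$, Lemma~\ref{lem:encode} applies with $M=m^{31}$. Put $h_i(a,w)=h(i,a,w)$, and let $V(z)$ list the $36$ elements $v(i',s,z)$. For $i\in I$, the hypothesis of the lemma with $v=v(i,s,z)$ gives
$$\|f_s(a'_i,w'_i;z)-f_s(a_i,w_i;z)\|\leq10^{-3}+36/M\leq1/800.$$
The conclusion follows from~\eqref{eq:detect}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $A$ and $B$ be copies of $\Gamma_0$ and let $Z$ be a copy of $\Gamma$. The edges are the triples with $a+b+z\in N$. The sizes and codegrees are as required. Put $h(abz)=h_1(a,z)+h_2(b,z)$, so that (P1) holds, and use the lists $V(z)$ of Lemma~\ref{lem:detect}. In a walk as in (P2), both $u_0-u_2$ and $u_3-u_1$ lie in $z-w+N-N$. Lemma~\ref{lem:detect}, applied to the edges $u_0u_1w$ and $u_2u_3w$, gives $u_0=u_2$ and $u_1=u_3$. In the same way the edges $u_2u_3w$ and $u_4u_5w$ give $u_2=u_4$.
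\end{proof}

To protect all three classes we must obtain (P1) in three directions at once. We do so by packing small blocks, on each of which $h$ is a sum of functions of single vertices.

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Choose a prime $q$ between $2^{m/4}$ and $2^{m/3}$. Let $\Sigma$ be the tripartite $3$-graph whose classes are copies of $\Z_q^3$, in which the vertices $s_i=(\alpha_i,\beta_i,\gamma_i)$, $i=1,2,3$, form an edge if
$$\beta_i+\gamma_{i+1}=\alpha_i\alpha_{i+1}\qquad\text{for all $i$ modulo $3$.}$$
It has $q^6$ edges. Every vertex lies in $q^3$ edges and has $q^2$ neighbours in each other class. Between any two classes there are $q^5$ pairs of neighbours, each of codegree $q$. Moreover,
\begin{equation}\label{eq:sigma}
\begin{gathered}
\text{among the common neighbours of two distinct vertices of one class,}\\
\text{the pairs of neighbours form a matching.}
\end{gathered}
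\end{equation}
By cyclic symmetry it suffices to check this for $s_3\neq s_3'$. If $s_1$ and $s_2$ are common neighbours, then $\beta_3-\beta_3'=(\alpha_3-\alpha_3')\alpha_1$ and $\gamma_3-\gamma_3'=(\alpha_3-\alpha_3')\alpha_2$. So $\alpha_3\neq\alpha'_3$, and $\alpha_1,\alpha_2,\gamma_1,\beta_2$ are determined by $s_3,s_3'$. The equation $\beta_1+\gamma_2=\alpha_1\alpha_2$ then pairs off the possible $s_1$ and $s_2$.

\medskip\noindent\textbf{Blocks.}
The classes of $\F$ are three copies of $\Gamma^3$. We write $u=(u^1,u^2,u^3)$, and set $s=|\Gamma|^3$ and $\Delta=q$. Fix an injection $x:\Z_q^3\to N$. A \emph{centre} is a triple $c=(c_1,c_2,c_3)$ of elements of $\Gamma^3$ with sum zero. The \emph{block} with centre $c$ is the copy of $\Sigma$ in which a vertex $s_i$ of class $i$ is placed at the point obtained from $c_i$ by adding $x(s_i)$ to its $i$th coordinate. An edge $u_1u_2u_3$ of this block satisfies
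\begin{equation}\label{eq:type}
u_1+u_2+u_3=(x(s_1),x(s_2),x(s_3)).
\end{equation}
So the edge determines its \emph{type} $(s_1,s_2,s_3)$ and its centre. The centre is already determined by two of the vertices together with the corresponding two entries of the type.

A \emph{fork} at a block edge $e=abz$, where $z$ may be in any class, is a pair of block edges $e'=ab'w$ and $e''=a'bw$, with $w\neq z$ in the class of $z$, such that
$$a'^{\,j}=a^j\ \text{ and }\ b'^{\,j}=b^j\qquad\text{for all $j$ in the set }S=\{j:w^j\neq z^j\}.$$
Select every block independently with probability $\rho=q^{-5}/6$. Let $\F$ consist of those edges $e$ of selected blocks for which
\begin{enumerate}
\item[(i)] all nine coordinates of the vertices of $e$ lie in $\Gamma_0$;
\item[(ii)] $e$ does not share two vertices with an edge of another selected block;
\item[(iii)] no fork at $e$ has its two edges in two different selected blocks.
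\end{enumerate}
By (ii), edges of $\F$ sharing two vertices lie in the same block, so all codegrees are at most $q$.

\medskip\noindent\textbf{The number of edges.}
For a fixed type and a uniformly random centre, each of the nine coordinates is uniform in $\Gamma$. So at least $0.91q^6s^2$ block edges satisfy (i). Fix one of them, $e=abz$, and condition on its block being selected. Then (ii) fails with probability at most $3q^5\rho=1/2$.

For (iii), we may suppose that $a,b,z$ lie in classes $1,2,3$. A fork at $e$ is determined by $S$ and the types of $e'$ and $e''$, since~\eqref{eq:type} gives first $w^j$ for $j\in S$ and then $a'$ and $b'$. By~\eqref{eq:type} these two types agree in every position of the non-empty set $S$. So there are at most $7q^9$ forks. Those which involve two blocks other than that of $e$ contribute at most $7q^9\rho^2$ to the probability of failure.

Suppose instead that $e'$ lies in the block of $e$. Then $w$ is one of the $q^2$ neighbours of $a$ in class $3$ of this block, and $S=\{3\}$. The choice of $w$ fixes the third entry of the type of $e''$ and leaves $q^2$ choices for the second. So there are at most $q^4$ possible centres for $e''$. The case where $e''$ lies in the block of $e$ is the same. In total, (iii) fails with probability at most $3(7q^9\rho^2+2q^4\rho)=O(1/q)$. Hence the expectation of $e(\F)$ is at least $0.91q^6s^2\rho\cdot0.4\geq qs^2/20$. Fix an outcome with at least this many edges.

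We claim that
\begin{equation}\label{eq:fork}
\text{if $e,e',e''\in E(\F)$ and $(e',e'')$ is a fork at $e$, then all three lie in one block.}
\end{equation}
Keep the notation above, and let $c$ be the centre of $e$. By (iii), $e'$ and $e''$ have the same centre $\tilde c$. Two vertices of class $1$ in one block can differ only in their first coordinate. So if $1\in S$, then $a'=a$, and $\tilde c=c$ by (ii). The same argument applies if $2\in S$. If $S=\{3\}$, then $\tilde c_i^{\,j}=c_i^{\,j}$ for all $i\neq j$, since these entries can be read from $a$, $b$ and the first two coordinates of $z$ and $w$. The entries with $i=j$ agree because the three components of a centre sum to zero. This proves~\eqref{eq:fork}.

\medskip\noindent\textbf{Protection.}
Index the $18$ maps of Lemma~\ref{lem:detect} by the triples $(i,i',j)\in[3]^3$ with $i\neq i'$, and put
$$h(u_1u_2u_3)=\sum_{i\neq i'}\sum_{j=1}^3h_{i,i',j}(u_i^{\,j},u_{i'}^{\,j}).$$
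In the block with centre $c$ we have $u_i^{\,j}=c_i^{\,j}$ for $i\neq j$, so a term with last index $j$ depends only on $c$ and $u_j$. Thus on each block $h$ is a sum of three functions of single vertices. For a fixed vertex $z$, all edges of $\F$ containing $z$ and a given neighbour lie in one block. We can therefore define $h_z$ block by block, absorbing the term of $z$ into that of one other class. This gives (P1) for every class.

Let $V(z)$ be the concatenation of the lists $V(z^1),V(z^2),V(z^3)$, and consider a walk as in (P2). Take one of its two $z$-edges together with the adjacent $w$-edges. For each $j$ with $z^j\neq w^j$, equation~\eqref{eq:type} lets us apply Lemma~\ref{lem:detect} to the $j$th coordinates, exactly as in the proof of Lemma~\ref{lem:one}. It shows that these $w$-edges form a fork at the $z$-edge. By~\eqref{eq:fork}, the whole walk lies in one block. There its four inner vertices are common neighbours of $z$ and $w$, so~\eqref{eq:sigma} gives $u_1=u_3$ and $u_2=u_4$.
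\end{proof}

\section{Lifting a protected $3$-graph}\label{sec:lift}

It remains to prove Lemma~\ref{lem:lift}. Property (P2) says nothing about walks whose projection stays inside a single link of $\F$, and we first build a device for these.

Each lifted edge will carry two colours $(i,j)$ from Lemma~\ref{lem:rankin}. Among five consecutive edges of such a walk, the first and fourth will have the same $i$, and the second and fifth the same $j$. Each vertex of the link will hold a table of signs, and each edge will rearrange the table according to its colours. If the other colours differ from $i$ and $j$, then almost all the signs inspected by the fifth edge reach the first edge negated. It is then impossible for both edges to see a clear positive majority. Sets defined by such majorities are familiar from Ruzsa's niveau sets \cite{Ru}.

\begin{lemma}\label{lem:states}
For every large $K$ there are a set $Y$ with $\log|Y|=O((\log K)^6)$ and matchings $R_{ij}\subseteq Y\times Y$, $i,j\in[K]$, each of size at least $2^{-9}|Y|$, with the following property. Suppose that the pairs
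$$(y_0,y_1),\quad(y_2,y_1),\quad(y_2,y_3),\quad(y_4,y_3),\quad(y_4,y_5)$$
belong to $R_{i_1j_1},\dots,R_{i_5j_5}$ respectively, where $i_1=i_4=i$ and $j_2=j_5=j$. Then
\begin{enumerate}
\item[(1)] $i_2=i$ if and only if $i_3=i$;
\item[(2)] $j_3=j$ if and only if $j_4=j$;
\item[(3)] $i_2=i_3=i$ or $j_3=j_4=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be a prime between $100(\log_2K)^2$ and $200(\log_2K)^2$. Evaluating $K$ distinct polynomials of degree at most $\log_2K$ over $\Z_r$ gives Reed--Solomon words $c(1),\dots,c(K)\in[r]^r$, any two of which agree in at most $\sqrt r/10$ positions. Note that $0$ is not one of the symbols. An element of $Y$ is a triple of arrays
$$P:[r]\times\{0,\dots,r\}^2\to\{\pm1\},\qquad U,W:[r]^2\to\{\pm1\}.$$
Thus $\log|Y|=O(r^3)$.

Given $i,j$, let $\tau_\ell$ be the transposition of $0$ and $c_\ell(i)$, and let $\tau'_\ell$ be the transposition of $0$ and $c_\ell(j)$. Define a bijection $\pi_{ij}:(P,U,W)\mapsto(P',U',W')$ of $Y$ as follows. Put
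$$P'(\ell,\alpha,\beta)=\begin{cases}-P(\ell,\alpha,\beta)&\text{if $\tau_\ell(\alpha)=\alpha$ and $\tau'_\ell(\beta)=\beta$,}\\ P(\ell,\tau_\ell(\alpha),\tau'_\ell(\beta))&\text{otherwise.}\end{cases}$$
Obtain $U'$ from $U$ by negating the entries $(\ell,c_\ell(i))$, and $W'$ from $W$ by negating the entries $(\ell,c_\ell(j))$, for all $\ell\in[r]$. Let $R_{ij}$ consist of the pairs $(y,\pi_{ij}(y))$ for which $y=(P,U,W)$ satisfies
\begin{equation}\label{eq:left}
\sum_\ell P(\ell,0,c_\ell(j))\geq\sqrt r,\qquad\sum_\ell U(\ell,c_\ell(i))\geq\sqrt r,\qquad\sum_\ell W(\ell,c_\ell(j))\geq\sqrt r.
\end{equation}
For a random $y$ these events are independent, and by the central limit theorem each has probability at least $1/8$. So $|R_{ij}|\geq2^{-9}|Y|$. The second member of a pair in $R_{ij}$ satisfies
\begin{equation}\label{eq:right}
\sum_\ell P'(\ell,c_\ell(i),0)\geq\sqrt r,\qquad\sum_\ell U'(\ell,c_\ell(i))\leq-\sqrt r.
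\end{equation}

Write $y_s=(P_s,U_s,W_s)$. Suppose that exactly one of $i_2,i_3$ equals $i$. Comparing both $y_1$ and $y_3$ with $y_2$, we get $U_1(\ell,c_\ell(i))=-U_3(\ell,c_\ell(i))$ for all but at most $\sqrt r/10$ values of $\ell$. This contradicts~\eqref{eq:right} for the first and fourth pairs, and proves (1). Likewise, if exactly one of $j_3,j_4$ equals $j$, then $W_2(\ell,c_\ell(j))=-W_4(\ell,c_\ell(j))$ for all but at most $\sqrt r/10$ values of $\ell$. This contradicts~\eqref{eq:left} for the second and fifth pairs, and proves (2).

If (3) fails, then (1) and (2) give $i\notin\{i_2,i_3\}$ and $j\notin\{j_3,j_4\}$. So, for all but at most $2\sqrt r/5$ values of $\ell$, the symbol $\alpha=c_\ell(i)$ differs from $c_\ell(i_2)$ and $c_\ell(i_3)$, and the symbol $\beta=c_\ell(j)$ differs from $c_\ell(j_3)$ and $c_\ell(j_4)$. For these $\ell$ the second, third and fourth pairs give, in this order,
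$$P_1(\ell,\alpha,0)=P_2(\ell,\alpha,\beta)=-P_3(\ell,\alpha,\beta)=-P_4(\ell,0,\beta).$$
Hence $\sum_\ell P_1(\ell,c_\ell(i),0)+\sum_\ell P_4(\ell,0,c_\ell(j))\leq4\sqrt r/5$. But each of the two sums is at least $\sqrt r$, by~\eqref{eq:right} for the first pair and~\eqref{eq:left} for the fifth.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Call all three classes \emph{active} in part (a), and only $Z$ in part (b). Let $r\in\{1,3\}$ be the number of active classes. For each active class fix an order of the other two. When discussing a given active class, we call it $Z$ and the other two $A$ and $B$, in that order.

Take $\chi$ and $K$ from Lemma~\ref{lem:rankin}, and $Y$ and $R_{ij}$ from Lemma~\ref{lem:states}. Since $p$ is admissible, $\log K\leq(m+1)^{1/10}$ and $\log|Y|=O(m^{3/5})$. Therefore
\begin{equation}\label{eq:D}
D:=\Delta(K^2|Y|)^{-r}=\Delta\,2^{-o(m)}\geq2^{m/5}.
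\end{equation}

Write an element of $V(\F)\times\Z_p$ as $u=(\bar u,\xi(u))$. A triple $abz$ of such elements is a \emph{candidate} if $\bar a\bar b\bar z\in E(\F)$ and
$$\xi(a)+\xi(b)+\xi(z)=h(\bar a\bar b\bar z).$$
If $\bar z$ is in an active class, the \emph{tag} of the candidate at $z$ is the pair $(i,j)$ given by
$$i=\chi\big(\xi(b)-h_{\bar z}(\bar b)-\xi(z)\big),\qquad j=\chi\big(\xi(a)-h_{\bar z}(\bar a)-\xi(z)\big).$$
Divide $\R/\Z$ into $10^4$ equal intervals. The \emph{signature} of the candidate at $z$ records, for each entry $v$ of the list $V(\bar z)$, which intervals contain $\xi(a)v/p$ and $\xi(b)v/p$. The number of possible signatures is bounded by an absolute constant.

Independently and uniformly, choose a state $\sigma(\bar u,\bar z)\in Y$ for every ordered pair of vertices of $\F$, and a label $\lambda(e,\bar z)\in[K]^2$ for every edge $e$ of $\F$ and every $\bar z\in e$. Let $\G$ be the $3$-graph of those candidates $abz$ which satisfy the following at each active class: the tag $(i,j)$ at $z$ obeys
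\begin{equation}\label{eq:keep}
(i,j)=\lambda(\bar a\bar b\bar z,\bar z)\qquad\text{and}\qquad\big(\sigma(\bar a,\bar z),\sigma(\bar b,\bar z)\big)\in R_{ij}.
\end{equation}
The next claim holds for every outcome of these choices.

\begin{claim}\label{cl:backtrack}
Let $z\neq w$ lie above the same active class. Every $(z,w)$-walk of length $k$ in $\G$ whose $z$-edges all have the same signature at $z$ backtracks.
\end{claim}

\begin{proof}
As $k$ is odd, the walk begins and ends with a $z$-edge. Reversing it if necessary, write it as $a_0,b_0,a_1,b_1,\dots,a_{g+4},b_{g+4}$ with $\bar a_s\in A$ and $\bar b_s\in B$. Its edges are $a_sb_sz$ and $a_{s+1}b_sw$.

\medskip\noindent\textbf{Case 1: $\bar z\neq\bar w$.}
The values of $h$ below two $w$-edges of the walk differ by
$$\xi(a_{s+1})-\xi(a_{s'+1})+\xi(b_s)-\xi(b_{s'}).$$
Every vertex of the walk lies in a $z$-edge, and these edges have the same signature. So for each $v\in V(\bar z)$, this difference times $v/p$ is within $2\cdot10^{-4}$ of an integer. Apply (P2) to the projections of the subwalks from $b_s$ to $a_{s+3}$, for $0\leq s\leq g+1$. We get $\bar a_1=\dots=\bar a_{g+3}=:\bar a$ and $\bar b_1=\dots=\bar b_{g+3}=:\bar b$. It follows that $\xi(a_1),\dots,\xi(a_{g+3})$ is a progression with difference
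$$t=h(\bar a\bar b\bar w)-h(\bar a\bar b\bar z)+\xi(z)-\xi(w).$$
The corresponding $z$-edges all lie above $\bar a\bar b\bar z$, so by~\eqref{eq:keep} they have the same tag. A translate of the progression is therefore monochromatic under $\chi$, which forces $t=0$. Thus $a_1=a_2$, and the walk backtracks.

\medskip\noindent\textbf{Case 2: $\bar z=\bar w$.}
We show that this case cannot occur. Here $t=\xi(z)-\xi(w)\neq0$. Put $\alpha_s=\xi(a_s)-h_{\bar z}(\bar a_s)$ and $\beta_s=\xi(b_s)-h_{\bar z}(\bar b_s)$. By (P1),
$$\alpha_s+\beta_s+\xi(z)=0=\alpha_{s+1}+\beta_s+\xi(w).$$
So $\alpha_s=\alpha_0+st$ and $\beta_s=\beta_0-st$. For every integer $s$ define
$$I_s=\chi(\beta_0-st-\xi(z)),\qquad J_s=\chi(\alpha_0+st-\xi(z)).$$
The edge $a_sb_sz$ has tag $(I_s,J_s)$, and the edge $a_{s+1}b_sw$ has tag $(I_{s-1},J_{s+2})$. Hence, for $0\leq s\leq g+2$, the five edges from $a_s$ to $b_{s+2}$ have the tags
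$$(I_s,J_s),\quad(I_{s-1},J_{s+2}),\quad(I_{s+1},J_{s+1}),\quad(I_s,J_{s+3}),\quad(I_{s+2},J_{s+2}).$$
As $\bar z=\bar w$, the two edges of the walk at a vertex $u$ use the same state $\sigma(\bar u,\bar z)$ in~\eqref{eq:keep}. So Lemma~\ref{lem:states} applies to these five edges.

Part (3) with $s=0$ gives $I_0=I_1$ or $J_2=J_3$. By part (1), $I_{s-1}=I_s$ implies $I_s=I_{s+1}$. By part (2), $J_{s+1}=J_{s+2}$ implies $J_{s+2}=J_{s+3}$. So $I_0=\dots=I_{g-1}$ or $J_2=\dots=J_{g+1}$. Either conclusion contradicts the choice of $\chi$.
\end{proof}

We next estimate the codegrees of $\G$. The conditions~\eqref{eq:keep} at different vertices of a candidate involve different random variables. So each candidate belongs to $\G$ with probability at least $2^{-9r}D/\Delta$.

Fix two vertices $u,u'$ in different classes, and condition on $\sigma(\bar u,\bar u')$ and $\sigma(\bar u',\bar u)$. There is one candidate containing $u,u'$ above each edge of $\F$ containing $\bar u,\bar u'$. These candidates belong to $\G$ independently, because every remaining variable relevant to one of them involves the projection of its third vertex. Each condition on states involves a state which has not been fixed, and $R_{ij}$ is a matching, so it holds with probability at most $1/|Y|$. Each candidate therefore has conditional probability at most $D/\Delta$. By Chernoff's inequality, the codegree of $u,u'$ exceeds $2D$ with probability at most $e^{-D/3}$. There are $\exp(O(m^{300}))$ pairs, so by~\eqref{eq:D} all codegrees are at most $2D$ with probability at least $1-e^{-D/4}$.

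\medskip\noindent\textbf{Part (a).}
There are $e(\F)p^2$ candidates, and $e^{-D/4}=o(D/\Delta)$ by~\eqref{eq:D}. So in some outcome all codegrees are at most $2D$ and $e(\G)\geq2^{-28}e(\F)p^2D/\Delta$. Each edge then shares two vertices with fewer than $6D$ others. A greedy choice gives a linear subhypergraph with at least $e(\G)/(6D)$ edges. Keep only those of its edges which have the most frequent triple of signatures. This loses a constant factor. An alternating walk of length $k$ in the result would have $z$ and $w$ in the same class, and would backtrack by Claim~\ref{cl:backtrack}. This contradicts linearity.

\medskip\noindent\textbf{Part (b).}
Now $r=1$. Every edge $ab$ of the complete bipartite graph lies in $\Delta$ candidates, which belong to $\G$ independently, each with probability at least $2^{-9}D/\Delta$. By Chernoff's inequality and the union bound, we can fix an outcome in which every such pair $ab$ has codegree at least $2^{-10}D$ and all codegrees are at most $2D$.

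Let $L=2^{15}$. Independently for each $ab$, choose uniformly a vertex $z(ab)$ completing it to an edge of $\G$, and an index in $[L]$. For two pairs sharing a vertex, the bad event is that they choose the same vertex and the same index. Given the choice made by $ab$, at most $4D$ pairs sharing a vertex with it can make the same choice, each with probability at most $2^{10}/(DL)$. So the bad events involving $ab$ have total probability at most $1/8$. Each bad event is thus mutually independent of all the others except a family of total probability at most $1/4$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, with weights equal to twice the probabilities, shows that all bad events can be avoided.

Now for every $z\in Z\times\Z_p$ the graph $G_z=\{ab:z(ab)=z\}$ has maximum degree at most $L$. Greedily partition it into at most $2L^2$ matchings, each of which is induced in $G_z$. Colour $ab$ by the triple consisting of $z=z(ab)$, the matching of $G_z$ containing $ab$, and the signature of $abz$ at $z$. This is a proper colouring with $O(|Z|p)$ colours.

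Suppose that a walk of length $k$ alternates between two distinct colours, with first entries $z$ and $w$. It does not backtrack, since each edge has only one colour. By Claim~\ref{cl:backtrack} we must have $z=w$. But then the first and third edges of the walk belong to one induced matching of $G_z$, and are joined by the second edge, which also belongs to $G_z$. This contradiction completes the proof.
\end{proof}

\end{document}
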